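\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}[teor]{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teor]{Remark}
\newtheorem{example}[teor]{Example}
\newtheorem{examples}[teor]{Examples}

\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=1cm,itemsep=0.3em}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fX}{\mathbf X}
\newcommand{\fY}{\mathbf Y}
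\newcommand{\fF}{\mathbf F}

\title[Realizing monoids of projective modules]{A Bergman--Dicks theorem for infinitely generated projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a ring and $\kappa$ an infinite cardinal.
The isomorphism classes of $\kappa$-generated projective $R$-modules, with their infinite direct sums, form a $\kappa$-monoid $\V^\kappa(R)$.
We determine the $\kappa$-monoids that have this form for an algebra over every field.
They are the solution monoids of \emph{systems} over reduced monoids.
These are pullbacks of universal $\kappa$-extensions, and they generalize the monoids defined by linear equations and congruences.

The $\kappa$-monoid $\V^\kappa(R)$ is such a solution monoid whenever $R$ has characteristic $2$, has stable rank one, is an exchange ring, or is a complex Banach algebra.
For an arbitrary ring it is one up to $2$-torsion.
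Hence, up to $2$-torsion, the projective modules over any ring satisfy all the direct-sum laws that hold over hereditary rings.
Finally, we show that every finitely generated $\aleph_0$-monoid is the monoid of direct summands of $P^{(\aleph_0)}$ for some projective module $P$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a ring.
The direct-sum behavior of the finitely generated projective $R$-modules is recorded by the monoid $\V(R)$ of their isomorphism classes, and it is known exactly what this monoid can be.
By a theorem of Bergman \cite{Ber74b} and Bergman and Dicks \cite{BD78}, it can be any reduced commutative monoid with an order-unit, and $R$ can be taken to be an algebra over any given field.
Whether a certain behavior of finitely generated projective modules is possible is thus a question about monoids alone.

For projective modules that are not finitely generated, the picture is much less complete.
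Kaplansky's theorem \cite{Kap58} directs attention to the monoid $\V^*(R)$ of countably generated ones.
Building on P\v{r}\'{\i}hoda's theorem that a projective module is determined by its radical factor \cite{Pri07}, Herbera and P\v{r}\'{\i}hoda proved that for noetherian semilocal rings the monoids $\V^*(R)$ are the solution sets in $(\bN_0\cup\{\infty\})^n$ of systems of linear equations and congruences \cite{HP10}.
They also realized systems of inequalities by semilocal rings that need not be noetherian \cite{HP14}.
For rings of stable rank one, Ara, Perera, and Quingles \cite{APQ26} recently identified $\V^*(R)$ with the Cuntz semigroup of $R$ introduced in \cite{AABPV25}.

Nazemian and Smertnig \cite{NS24} took the infinite direct sums into account as well.
They introduced $\kappa$-monoids, in which families of $\kappa$ elements can be summed, and asked which of them come from modules.
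Every reduced monoid $M$ has a \emph{universal $\kappa$-extension} $\widehat M$, and they showed that the $\kappa$-monoids $\V^\kappa(R)$ of hereditary rings are the $\widehat M$ for which $M$ has an order-unit.
For a general ring they reduced the problem to the case $\kappa=\aleph_0$, where it remained open.
Two-generated $\aleph_0$-monoids were treated for hereditary rings in \cite{NS24} and for hereditary regular rings in \cite{Naz24}.

In this paper we address the problem for general rings, where a projective module need not have any nonzero finitely generated summand.
The answer has the same shape as that of Herbera and P\v{r}\'{\i}hoda, with free monoids replaced by arbitrary reduced ones.
A \emph{system} consists of a homomorphism $\theta\colon M\to N$ of reduced monoids with order-unit and a saturated submonoid $L\subseteq N$ containing the order-unit (Definition~\ref{d:system}).
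Its \emph{solution monoid} is
\[
  \big\{\, z\in\widehat M : \widehat\theta(z)\text{ is a sum of elements of }L\,\big\}.
\]
Our main result is Theorem~\ref{t:main}: a $\kappa$-monoid is $\V^\kappa(R)$ for an algebra $R$ over every field if and only if it is a solution monoid.
For this it suffices that it is realized by a single ring satisfying a condition $(*)$ on matrices.
The condition holds for all rings of characteristic $2$, rings of stable rank one, exchange rings, and complex Banach algebras.

With no hypothesis on $R$ at all, there is a surjection from $\V^\kappa(R)$ onto a solution monoid that identifies $P$ and $Q$ only if $P^2\cong Q^2$ (Theorem~\ref{t:ring-system}).
So, among $\kappa$-monoids without $2$-torsion, the solution monoids are exactly those that come from a ring.
Another consequence is a transfer principle from hereditary rings to all rings (Corollary~\ref{c:transfer}).

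Section~\ref{s:systems} introduces systems.
Section~\ref{s:nets} gives a method for producing them from \emph{nets}, in which an element is assembled from infinitely many finite pieces whose boundaries have to match.
The language is adapted from that of Petri nets \cite{MM90}.
In Section~\ref{s:modules} we first realize every solution monoid by a ring.
This half of the proof combines two known techniques: the use of Bergman--Dicks algebras and universal localization by Facchini and Herbera \cite{FH00}, and the use of pullbacks by Herbera and P\v{r}\'{\i}hoda \cite{HP10,HP14}.
The converse is the harder half.
There we attach a net to an arbitrary ring, with the stages of exhaustions of projective modules as its pieces.
We then show that rearranging these pieces, in any way that the commutative monoid allows, changes the resulting module at most by signs.

In Section~\ref{s:fg} we apply the theory to finitely generated $\aleph_0$-monoids.
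Theorem~\ref{t:fg} shows that every one of them describes the direct summands of $P^{(\aleph_0)}$ for a projective module $P$, over a ring whose finitely generated projective modules are all free.

We point out two limits of these results.
We do not know whether the $2$-torsion can be removed for rings without $(*)$; see Remark~\ref{r:sign}.
Moreover, the rings that we construct are not designed to be noetherian, semilocal, or regular.
In particular, we make no progress on the realization problem for von Neumann regular rings, for which see \cite{ABCPV26}.

\medskip\noindent\textbf{Notations and conventions.}
Rings are associative, unital, and nonzero, and modules are right modules.
Monoids are commutative.
A monoid is \defit{reduced} if $a+b=0$ implies $a=b=0$.
An \defit{order-unit} is an element $u\neq0$ such that every element is a summand of a finite multiple of $u$.
A \defit{$\kappa$-monoid} is a monoid with an associative and commutative summation of families of at most $\kappa$ elements \cite[Section 2]{NS24}.
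We write $\langle X\rangle_\kappa$ for the $\kappa$-submonoid generated by $X$, and $\V^\kappa(R)$ for the $\kappa$-monoid of projective modules with at most $\kappa$ generators.
We often use Jacobson's lemma: for homomorphisms $a\colon X\to Y$ and $b\colon Y\to X$, the map $1+ab$ is invertible if and only if $1+ba$ is.

\section{Systems of equations over monoids}\label{s:systems}

A reduced monoid $M$ is contained in a $\kappa$-monoid $\widehat M=\langle M\rangle_\kappa$ such that every homomorphism from $M$ to a $\kappa$-monoid extends uniquely to $\widehat M$.
This is its \defit{universal $\kappa$-extension}, and the same notion exists for $\aleph_0$-monoids in place of $M$ \cite[Theorem 3.12]{NS24}.
A homomorphism $\theta\colon M\to N$ induces $\widehat\theta\colon\widehat M\to\widehat N$.
We rely on the following two results.

\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=1.25cm]
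\item\label{v:ext}
For every ring $R$, the $\kappa$-monoid $\V^\kappa(R)$ is the universal $\kappa$-extension of $\V^{\aleph_0}(R)$.
If $R$ is hereditary, then its projective modules are direct sums of finitely generated ones, and $\V^\kappa(R)$ is the universal $\kappa$-extension of $\V(R)$ \cite[Corollaries 4.5 and 4.6]{NS24}.
\item\label{v:bd}
Let $k$ be a field and $M$ a reduced monoid with order-unit $u$.
There is a hereditary $k$-algebra $B(M)$ with $\V(B(M))\cong M$, the free module of rank one corresponding to $u$.
For every $k$-algebra $T$, every homomorphism $M\to\V(T)$ with $u\mapsto[T]$ is induced by an algebra homomorphism $B(M)\to T$ \cite[Theorems 6.2 and 6.4]{Ber74b}, \cite[p.~315]{BD78}.
\end{enumerate}

A submonoid $L\subseteq N$ is \defit{saturated} if $a\in L$ and $a+b\in L$ imply $b\in L$.

\begin{defi}\label{d:system}
A \defit{system} $\cS$ consists of a homomorphism $\theta\colon M\to N$ of reduced monoids, an order-unit $u\in M$ such that $\theta(u)$ is an order-unit of $N$, and a saturated submonoid $L\subseteq N$ containing $\theta(u)$.
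Its \defit{solution monoid} is the $\kappa$-monoid
\[
  \Sol^\kappa(\cS)\coloneqq\big\{\,z\in\widehat M:\widehat\theta(z)\in\langle L\rangle_\kappa\,\big\}.
\]
\end{defi}

Since $\langle L\rangle_\kappa\cong\widehat L$ by \cite[Lemma 3.14]{NS24}, this is the pullback $\widehat M\times_{\widehat N}\widehat L$.

\begin{examples}\mbox{}
\begin{enumerate}
\item If $L=N$, then $\Sol^\kappa(\cS)=\widehat M$.
These are the $\kappa$-monoids of hereditary rings.
\item Consider equations $E_1x=E_2x$ and congruences $(Dx)_i\in m_i\bN_0$, where $E_1$, $E_2$, $D$ are matrices over $\bN_0$ without zero rows.
Suppose they have a solution $u\in\bN_0^n$ with positive entries.
Take $M=\bN_0^n$ and $\theta(x)=(E_1x,E_2x,Dx)$, and let $L$ consist of all $(a,a,b)$ with $b_i\in m_i\bN_0$.
Then $\Sol^{\aleph_0}(\cS)$ is the set of solutions in $(\bN_0\cup\{\infty\})^n$, as in \cite{HP10}.
\item The universal $\aleph_0$-extension of $\bR_{\ge0}$ consists of $\bR_{\ge0}$, of $\infty$, and of a second copy $\widetilde r$ of each $r>0$, which is the sum of any infinite series of positive terms converging to $r$ \cite[Examples 3.3]{NS24}.
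Take $M=N=\bR_{\ge0}^2$ and $\theta(a,b)=(2a,a+b)$, and let $L$ be the diagonal.
The solutions are the pairs $(a,a)$, $(\infty,b)$, and $(\widetilde r,r)$.
The last of these are not sums of solutions that lie in $M$.
\end{enumerate}
\end{examples}

Let $(a_k)_{k\ge1}$ and $(b_l)_{l\ge1}$ be sequences in a monoid.
We say that $(w_i)_{i\ge1}$ \defit{interlaces} them if they can be cut into finite nonempty blocks of consecutive terms whose sums are, respectively,
\[
  w_1,\ w_2+w_3,\ w_4+w_5,\ \dots\qquad\text{and}\qquad w_1+w_2,\ w_3+w_4,\ \dots.
\]
The following is a form of the braiding property of \cite{NS24}.
The argument goes back to Bergman \cite{Ber23}.

\begin{lemma}\label{l:interlace}
Two sequences in a reduced monoid $M$ with order-unit have the same sum in $\widehat M$ if and only if some sequence in $M$ interlaces them.
\end{lemma}

\begin{proof}
Interlaced sequences both have the sum $\sum_iw_i$.
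Conversely, by \ref{v:ext} and \ref{v:bd}, an equality of sums gives a module $\bigoplus_kA_k=\bigoplus_lB_l$ over $B(M)$ with $[A_k]=a_k$ and $[B_l]=b_l$.
The summands are finitely generated, so there is a chain of partial sums
\[
  0\subseteq\bigoplus_{k\le k_1}A_k\subseteq\bigoplus_{l\le l_1}B_l\subseteq\bigoplus_{k\le k_2}A_k\subseteq\cdots
\]
with $(k_i)$ and $(l_i)$ strictly increasing.
All these inclusions split.
Let $w_1,w_2,\dots$ be the classes of the successive quotients.
\end{proof}

\section{Nets and towers}\label{s:nets}

In this section $\kappa=\aleph_0$.
We describe a combinatorial source of systems that will be used twice, in Sections~\ref{s:modules} and~\ref{s:fg}.

\begin{defi}
A \defit{net} consists of a set of \defit{types} and a set of \defit{arrows}.
A \defit{place} is a pair $(\tau,h)$ of a type $\tau$ and an integer $h\ge1$, its \defit{height}.
Let $O$ be the set of places.
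Each arrow $\alpha$ has a \defit{source} $s(\alpha)$ and a \defit{target} $t(\alpha)$ in the free monoid $\bN_0^{(O)}$, and there are two kinds of arrows.
\begin{enumerate}
\item For each type $\tau$, odd $h$, and even $h'>h$, there is exactly one \defit{delay} with source $(\tau,h)$ and target $(\tau,h')$.
\item All other arrows are \defit{steps}.
A step has an even height $h\ge0$.
The places in its source have height $h$, and those in its target have height $h+1$.
\end{enumerate}
We require every place to occur in the source of some arrow.
\end{defi}

Let $\cF$ be the free monoid on the arrows.
We extend $s$ and $t$ additively to $\cF$ and put $\partial\coloneqq t-s\colon\cF\to\bZ^{(O)}$.
The group $\bZ^{(O)}$ is ordered componentwise.
An element $f\in\cF$ is \defit{convex from $x$ to $y$} if $\partial f=y-x$, where $x,y\ge0$ and every place in $x$ is lower than every place in $y$.

Let $x\ge0$, and write $f=\alpha_1+\dots+\alpha_n$.
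We call $x+\partial(\alpha_1+\dots+\alpha_{i-1})$ the \defit{state} before $\alpha_i$.
The ordering is \defit{admissible at $x$} if, for each $i$, this state is at least $s(\alpha_i)$.

\begin{lemma}\label{l:order}
If $x\ge0$ and $x+\partial f\ge0$, then $f$ has an ordering that is admissible at $x$.
Any two such orderings are connected by interchanges of adjacent arrows $\alpha$, $\beta$ for which the state before them is at least $s(\alpha)+s(\beta)$.
This remains true if further arrows are allowed, provided that all places in the source of such an arrow are lower than all places in its target.
\end{lemma}

\begin{proof}
Let $m(\alpha)$ be the least height in $t(\alpha)$, or $\infty$ if $t(\alpha)=0$.
All places in $s(\alpha)$ are lower than $m(\alpha)$.
Fix an ordering in which $m$ does not decrease.
For each place $o$, the arrows with $o$ in their target then come before those with $o$ in their source.
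So the $o$-coordinate of the state first increases, and then decreases to its final value, which is nonnegative.
Hence this ordering is admissible.

Suppose that $\alpha$ immediately precedes $\beta$ in an admissible ordering and that $m(\alpha)\ge m(\beta)$.
Then $t(\alpha)$ and $s(\beta)$ have no place in common.
So the state before $\alpha$ is at least $s(\alpha)+s(\beta)$, and the two arrows may be interchanged.
Such interchanges lead to the fixed ordering.
\end{proof}

A \defit{network} is a countable directed graph whose vertices are labelled by steps and whose edges are labelled by delays, subject to the following condition.
The source of each vertex is the sum of the targets of its incoming edges, and its target is the sum of the sources of its outgoing edges.
A network is locally finite, and the heights of vertices increase along edges.

\begin{defi}\label{d:netcong}
A \defit{net congruence} is a congruence $\sim$ on $\cF$ with the following properties.
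\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=1.25cm]
\item\label{n:unit}
The map $\partial$ factors through $M\coloneqq\cF/{\sim}$.
The monoid $M$ is reduced and has an order-unit $u$ with $\partial u=0$.
\item\label{n:contract}
Let $h$ be even.
Let $K$ be a finite nonempty set of vertices of height at most $h$ in a network, such that every edge leaving $K$ ends at a vertex of height greater than $h$.
Then the sum of the labels of $K$ and of all edges incident with $K$ is congruent to some $d+\sigma+d'$.
Here $\sigma$ is a step of height $h$, and $d$, $d'$ are sums of delays with $t(d)=s(\sigma)$ and $s(d')=t(\sigma)$.
\end{enumerate}
\end{defi}

In \ref{n:contract}, comparing $\partial$ at odd and at even heights shows that $s(d)$ is the sum of the sources of the edges entering $K$, and that $t(d')$ is the sum of the targets of the edges leaving $K$.
We may therefore \defit{contract} $K$ to a single vertex labelled $\sigma$, and relabel the entering and leaving edges by the delays in $d$ and $d'$.
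The result is again a network.

\begin{defi}
A \defit{tower} is a sequence $(f_k)_{k\ge1}$ in $\cF$, together with even integers $0=h_0<h_1<\cdots$, such that
\[
  x_k\coloneqq\partial(f_1+\dots+f_k)
\]
is nonnegative and involves only places of height $h_k$.
Given a net congruence, the \defit{sum} of the tower is $\sum_k[f_k]\in\widehat M$.
\end{defi}

Each $f_k$ is convex from $x_{k-1}$ to $x_k$, where $x_0=0$.
Grouping consecutive terms of a tower gives a tower with the same sum.

\begin{lemma}\label{l:normalize}
Given a net congruence, the sum in $\widehat M$ of all labels of a network is the sum of a tower.
\end{lemma}

\begin{proof}
Call a set of vertices \emph{closed} if it contains all predecessors of its elements.
Every finite set of vertices lies in a finite closed set.
Enumerate the vertices.
We choose finite closed sets $A_1\subseteq A_2\subseteq\cdots$ such that $A_n$ contains the first $n$ vertices.

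Given $A_n$, choose an even $h_n>h_{n-1}$ that bounds the heights of the vertices in $A_n$ and of their immediate successors.
Let $K_n$ be the set of vertices outside $A_n$ that have height at most $h_n$ and can be reached from $A_n$ by a directed path.
This set is finite.
Every edge leaving $A_n$ ends in $K_n$, and every edge leaving $K_n$ ends at a height greater than $h_n$.
Choose $A_{n+1}$ so that it also contains $K_n$ and its immediate successors.

No edge is incident with two of the disjoint sets $K_n$.
So we can contract all nonempty $K_n$ at once, and this does not change the sum.
In the new network, the image $A_n'$ of $A_n$ is closed, and all edges leaving it end at height $h_n$.
Let $f_n$ be the sum of the labels of the vertices in $A_n'\setminus A_{n-1}'$ and of the edges starting at them, where $A_0'=\emptyset$.
Then $\partial(f_1+\dots+f_n)$ is the sum of the targets of the edges leaving $A_n'$, so $(f_n)$ is a tower.
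\end{proof}

\begin{teor}\label{t:net}
For every net congruence there is a system $\cS$ with first monoid $M$ such that $\Sol^{\aleph_0}(\cS)$ is the set of sums of towers.
\end{teor}

\begin{proof}
Define
\begin{align*}
  N&\coloneqq\big\{\,([f],y)\in M\times\bZ^{(O)}: f\in\cF,\ y+s(f)\ge0\,\big\},\\
  L&\coloneqq\{\,(m,y)\in N:y=\partial m\,\},
\end{align*}
and $\theta(m)\coloneqq(m,0)$.
If $f\sim0$, then each arrow of $f$ is congruent to $0$.
It therefore lies in the kernel of $\partial$, and so has source $0$.
It follows that $N$ is reduced.
The equation
\[
  \theta([f])=([f],-s(f))+(0,s(f))
\]
shows that $([f],-s(f))$, and $(0,o)$ for each place $o$, are summands of elements of $\theta(M)$.
These elements generate $N$, so $\theta(u)$ is an order-unit.
The submonoid $L$ contains $\theta(u)$, and it is saturated because it is the kernel of a homomorphism to a group.
Thus we have a system.

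Let $(f_k)$ be a tower.
Since $x_{k-1}$ and $x_k$ have no place in common, we have $x_{k-1}\le s(f_k)$.
Hence, in $N$,
\[
  \theta([f_k])=(0,x_{k-1})+([f_k],-x_{k-1})
  \quad\text{and}\quad
  ([f_k],-x_{k-1})+(0,x_k)=([f_k],\partial f_k)\in L.
\]
Regrouping shows that $\sum_k\theta([f_k])$ lies in $\langle L\rangle_{\aleph_0}$.

Conversely, let $z=\sum_km_k$ be a solution.
By Lemma~\ref{l:interlace}, the sequence $(\theta(m_k))$ and a sequence in $L$ are interlaced by elements $([g_i],y_i)$ with $y_i+s(g_i)\ge0$.
Looking at first coordinates gives $z=\sum_i[g_i]$.
The sum $y_1+\dots+y_i$ equals $0$ for odd $i$, and it equals $\partial(g_1+\dots+g_i)$ for even $i$.
So the increasing sequence
\[
  \sum_{j\le i}\big(y_j+s(g_j)\big)
\]
equals $s(g_1+\dots+g_i)$ for odd $i$ and $t(g_1+\dots+g_i)$ for even $i$.
Among the arrows of all the $g_i$, each place therefore occurs as often in a source as in a target, possibly infinitely often.
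Matching these occurrences bijectively arranges the arrows into a network.
Now apply Lemma~\ref{l:normalize}.
\end{proof}

\section{\texorpdfstring{$\kappa$}{kappa}-Monoids of projective modules}\label{s:modules}

\subsection{From systems to rings}

We recall the facts that go into the construction.

\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=1.25cm]
\item\label{r:coprod}
If $B_0$ is a hereditary $k$-algebra, then so is its coproduct $B$ with a free $k$-algebra, and $\V(B_0)\to\V(B)$ is an isomorphism \cite[Corollaries 2.5--2.8]{Ber74a}.
\item\label{r:loc}
Let $C$ be the universal localization of a hereditary ring $B$ at a set of square matrices.
Then $C$ is hereditary and $\Tor_1^B(C,C)=0$.
Every matrix over $C$, after adding an identity block and multiplying on both sides by invertible matrices, comes from a matrix over $B$ (Cramer's rule).
In particular, every finitely presented $C$-module is induced from a finitely presented $B$-module.
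See \cite[Section 5]{BD78} and \cite[Chapter 4]{Sch85}.
\item\label{r:milnor}
Let $R=S\times_TC$ with $C\to T$ surjective.
If $P_1$ and $P_2$ are projective over $S$ and $C$, and $P_1\otimes_ST\cong P_2\otimes_CT$, then there is a projective $R$-module $P$ with $P\otimes_RS\cong P_1$ \cite[Theorems 2.1 and 2.3]{Mil71}.
\item\label{r:prihoda}
If $I\subseteq J(R)$ is an ideal and $P$, $Q$ are projective with $P/PI\cong Q/QI$, then $P\cong Q$ \cite[Theorem 2.3]{Pri07}.
\end{enumerate}

\begin{teor}\label{t:realize}
Let $\cS$ be a system and $k$ a field.
There is a $k$-algebra $R$ with an ideal $I\subseteq J(R)$ such that $R/I$ is hereditary, $\V(R/I)\cong M$, and reduction modulo $I$ gives an isomorphism $\V^\kappa(R)\cong\Sol^\kappa(\cS)$ for every infinite cardinal $\kappa$.
\end{teor}

\begin{proof}
Let $S\coloneqq B(M)$ and $T\coloneqq B(N)$.
By \ref{v:bd}, there is a homomorphism $S\to T$ that induces $\theta$.
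Since $L$ is saturated, $\theta(u)$ is an order-unit of $L$.
So there is also a homomorphism $B(L)\to T$ inducing $L\subseteq N$.
By \ref{r:coprod}, we can extend it to a surjection $B\to T$, where $B$ is hereditary and $\V(B)=L$.

Let $C$ be the universal localization of $B$ at all square matrices that become invertible over $T$, and let $\pi\colon C\to T$ be the induced surjection.
By Cramer's rule, an element of $C$ whose image in $T$ is invertible is itself invertible.
Hence $\ker\pi\subseteq J(C)$.

We claim that the image of $\V(C)$ in $N$ is $L$.
It clearly contains $L$.
For the other inclusion we follow an argument of Schofield (compare \cite{Sch07}).
Let $Y$ be a finitely generated projective $C$-module, and write $Y=X_0\otimes_BC$ with $X_0$ finitely presented.
Let $X$ be the image of $X_0$ in $Y$.
The first of the maps $X_0\otimes_BC\to X\otimes_BC\to Y$ is onto and their composite is bijective, so $X\otimes_BC\cong Y$.
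As $B$ is hereditary, $\Tor_1^B(X,C)$ embeds in $\Tor_1^B(Y,C)=0$.
An exact sequence $0\to K\to B^n\to X\to0$ therefore gives
\[
  (K\otimes_BC)\oplus Y\cong C^n.
\]
The module $K$ is a direct sum of finitely generated projective modules, and only finitely many of these remain nonzero over $C$.
Thus $a+[Y\otimes_CT]=n\theta(u)$ for some $a\in L$, and saturation proves the claim.
Since $C$ is hereditary, the image of $\V^\kappa(C)$ in $\V^\kappa(T)=\widehat N$ is $\langle L\rangle_\kappa$.

Now let $R\coloneqq S\times_TC$, and let $I$ be the kernel of the surjection $R\to S$.
The elements of $1+I$ are the pairs $(1,1+j)$ with $j\in\ker\pi$, and these are invertible in $R$.
So $I\subseteq J(R)$, and $\V^\kappa(R)\to\V^\kappa(S)=\widehat M$ is injective by \ref{r:prihoda}.
Its image lies in $\Sol^\kappa(\cS)$, because $R\to T$ factors through $C$.

Conversely, by \ref{r:milnor}, every solution is the class of $P/PI$ for a projective $R$-module $P$.
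Write $P$ as a direct sum of nonzero countably generated modules \cite{Kap58}.
Each of them remains nonzero modulo $I$, by \ref{r:prihoda}.
So there are at most $\kappa$ of them, and $[P]\in\V^\kappa(R)$.
\end{proof}

\subsection{Frames}

We turn to the converse, and first state the condition on $R$ that appears in it.

\begin{defi}
A ring $R$ has \defit{property $(*)$} if, for every square matrix $e$ over $R$, there is a matrix $c$ of the same size such that $1-2e+ec(1-e)$ is invertible.
\end{defi}

\begin{examples}\label{e:star}
Property $(*)$ depends only on $R/J(R)$.
It holds in the following cases, where $A$ denotes the matrix ring containing $e$.
\begin{enumerate}
\item If $R$ has characteristic $2$, take $c=0$.
\item If $R$ has stable rank one, then so does $A$.
Since $(1-2e)^2+4(1-e)e=1$, there is a $c$ for which $1-2e+c(1-e)e$ is invertible.
Now apply Jacobson's lemma.
\item If $R$ is an exchange ring, then so is $A$, and there is an idempotent $re$ with $1-re\in A(1-e)$ \cite{Nic77}.
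Then $1-r=c'(1-e)$ for some $c'$.
With $c=2c'$ we obtain $1-2er$, which is invertible because $1-2re$ is.
\item If $R$ is a complex Banach algebra, take $c=g(e)$, where $g$ is the entire function defined by $\exp(i\pi t)=1-2t+tg(t)(1-t)$.
\end{enumerate}
The property fails for $\mathbb Q[t]$.
\end{examples}

Fix a ring $R$.
Put $d\coloneqq1$ if $R$ has property $(*)$, and $d\coloneqq2$ otherwise.

\begin{defi}
A \defit{frame} $\fX=(X,X^+,P)$ consists of a countably generated projective module $P$ and submodules $X\subseteq X^+\subseteq P$ such that some homomorphism $P\to X^+$ is the identity on $X$.
Let $\fY=(Y,Y^+,Q)$ be a second frame.
\begin{enumerate}
\item A \defit{morphism} $\alpha\colon\fX\to\fY$ is a homomorphism $X^+\to Y^+$ with $\alpha(X)\subseteq Y$ such that $\alpha$ extends to a homomorphism $P\to Q$, and such that $b\alpha$ is the identity on $X^+$ for some $b\colon Q\to P$.
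It is \defit{strict} if $\alpha(X^+)\subseteq Y$.
\item An automorphism $\gamma$ of the module $Y^+$ is \defit{inner} if $\gamma-1$ extends to a homomorphism $Q\to Y^+$.
It need not preserve $Y$.
\item For morphisms $\alpha,\alpha'\colon\fX\to\fY$, we write $\alpha\approx\alpha'$ if $\alpha'$ agrees with $\gamma\alpha$ on $X$ for some inner $\gamma$.
We write $\alpha\equiv\alpha'$ if $\alpha^{\oplus d}\approx\alpha'^{\oplus d}$.
\end{enumerate}
\end{defi}

Morphisms are injective and can be composed, and the inner automorphisms of $Y^+$ form a group.
Let $F\coloneqq R^{(\aleph_0)}$ and $\fF\coloneqq(F,F,F)$.
Every automorphism of $F$ is inner for $\fF$.

\begin{lemma}\label{l:frames}\mbox{}
\begin{enumerate}
\item\label{f:extend}
If $\alpha\colon\fX\to\fY$ is a morphism and $\gamma$ is an inner automorphism of $X^+$, then $\gamma'\alpha=\alpha\gamma$ for some inner automorphism $\gamma'$ of $Y^+$.
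\item\label{f:cong}
The relations $\approx$ and $\equiv$ are equivalence relations, and they are compatible with composition and finite direct sums.
\item\label{f:perm}
If $X^+$ is finitely generated, then $\pi\equiv1$ for every permutation $\pi$ of the summands of $\fX^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{f:extend}
Let $k\colon P\to X^+$ extend $\gamma-1$, and put $\gamma'\coloneqq1+\alpha kb$ on $Y^+$.
Since $1+kb\alpha=\gamma$, Jacobson's lemma shows that $\gamma'$ is invertible.
It is inner, and $\gamma'\alpha=\alpha\gamma$.

\ref{f:cong}
Only composition needs an argument.
Suppose that $\alpha'=\gamma\alpha$ on $X$ and $\beta'=\delta\beta$ on $Y$.
Since $\alpha'(X)\subseteq Y$, we have $\beta'\alpha'=\delta\beta\gamma\alpha=\delta\gamma'\beta\alpha$ on $X$, with $\gamma'$ given by \ref{f:extend}.

\ref{f:perm}
Let $e\colon P\to X^+$ be the identity on $X$.
On $X^n$, an elementary matrix with off-diagonal entry $1$ agrees with the one having entry $e$, and the latter is inner.
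So $A\approx1$ for all $A\in\SL_n(\bZ)$.
If $d=2$, this suffices, because a doubled permutation matrix has determinant $1$.

If $d=1$, it remains to show that $-1\approx1$ on $\fX$.
As $X^+$ is finitely generated, the map $e\colon P\to P$ factors through some $R^m$.
After replacing $e$ by $e^2$, we can therefore write $e=ab$ with $b\colon P\to R^m$ and $a\colon R^m\to X^+$.
Choose $c$ as in $(*)$ for the matrix $\varepsilon\coloneqq ba$.
By Jacobson's lemma,
\[
  \gamma\coloneqq1+a\big({-2}+c(1-\varepsilon)\big)b
\]
is an inner automorphism of $X^+$.
For $x\in X$ we have $abx=x$ and $(1-\varepsilon)bx=0$, so $\gamma x=-x$.
\end{proof}

A \defit{chain} is a sequence of strict morphisms $\alpha_k\colon\fY_{k-1}\to\fY_k=(Y_k,Y_k^+,P_k)$, for $k\ge1$, with $\fY_0=\fF$.
We regard its direct limit $U$ as the union of the $Y_k^+$, and we call $U/F$ the \defit{value} of the chain.
Intertwining arguments related to part \ref{c:invariant} of the next lemma are used in \cite{Pri07,APQ26}.

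\begin{lemma}\label{l:chains}\mbox{}
\begin{enumerate}
\item\label{c:proj}
There are homomorphisms $p_k\colon U\to P_k$ and $i_k\colon P_k\to U$ that are the identity on $Y_k^+$.
The submodule $F$ is a direct summand of $U$, and the value is a countably generated projective module.
\item\label{c:invariant}
Let $(\alpha_k)$ and $(\alpha_k')$ be chains on the same frames, with values $P$ and $P'$.
If $\alpha_k\equiv\alpha_k'$ for all $k$, then $P^d\cong P'^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c:proj}
The maps $b$ from the definition of a morphism compose to maps $P_l\to P_k$, for $l\ge k$.
These are compatible on the $Y_l^+$, and so they define $p_k$.
For $i_k$, compose an extension $P_k\to P_{k+1}$ of $\alpha_{k+1}$ with a map $P_{k+1}\to Y_{k+1}^+$ that is the identity on $Y_{k+1}$.
The map $p_0$ splits the inclusion of $F$.

The endomorphism $e_k\coloneqq i_kp_k$ is the identity on $Y_k^+$ and has image in $Y_{k+1}^+$.
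Therefore
\[
  1_U=i_0p_0+\sum_{k\ge0}i_{k+2}\,p_{k+2}(e_{k+1}-e_k),
\]
and each element of $U$ is killed by almost all of the maps $e_{k+1}-e_k$.
So $U$ is isomorphic to a direct summand of $\bigoplus_kP_k$.

\ref{c:invariant}
Passing to $d$-th powers, we may assume that $\alpha_k\approx\alpha_k'$ and must show that the values are isomorphic.
We can change first the terms of even index and then those of odd index.
So we may also assume that $\alpha_{k-1}=\alpha_{k-1}'$ whenever $k\ge2$ and $\alpha_k\ne\alpha_k'$.
Compose each such $\alpha_k$ with its predecessor.
Since the predecessor is strict, and since $Y_0=Y_0^+$, we obtain chains $(\beta_j)$ and $(\beta_j')$ with the same limits as before, such that $\beta_j'=\gamma_j\beta_j$ holds on the whole domain for some inner $\gamma_j$.
By Lemma~\ref{l:frames}\ref{f:extend}, there are inner automorphisms $g_0=1,g_1,g_2,\dots$ with $g_j\beta_j=\beta_j'g_{j-1}$.
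They induce an isomorphism of the limits that is the identity on $F$.
\end{proof}

\subsection{The net of a ring}

As types we take representatives of the isomorphism classes of frames $\fX$ such that $X^+$ is finitely generated and $X\ne X^+$.
For $x\in\bN_0^{(O)}$, let $\fY(x)$ be the direct sum of $\fF$ and of the types of the places in $x$, taken with multiplicities.
The steps of height $h$ are all triples $(s,t,\alpha)$, where $s$ and $t$ involve only places of height $h$ and $h+1$, respectively, and $\alpha\colon\fY(s)\to\fY(t)$ is a strict morphism with finitely generated cokernel.
To a delay we attach the identity morphism.

For every type $\fX$ there are steps that create it and steps that remove it.
The first kind uses the inclusion $\fF\to\fF\oplus\fX$.
For the second, embed $P$ as a direct summand of $R^{(\aleph_0)}$, choose $n$ with $X^+\subseteq R^n$, and use the map $F\oplus X^+\to F\oplus R^n\cong F$.
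So we have a net, and $\partial\colon\cF\to\bZ^{(O)}$ is surjective.

A \defit{rearrangement} is an isomorphism $\fY(x+x')\to\fY(x)\oplus\fY(x')$ made up of any isomorphism $F\to F\oplus F$ and any bijection of the remaining summands that respects places.
An \defit{amplification} of a morphism $\varphi\colon\fY(x)\to\fY(y)$ is a morphism
\[
  \rho'^{-1}(\varphi\oplus1)\rho\colon\fY(x+x')\to\fY(y+x'),
\]
where $\rho$ and $\rho'$ are rearrangements.
By Lemma~\ref{l:frames}, any two amplifications of $\varphi$ with the same $x'$ are related by $\equiv$.

An \defit{execution} of $f\in\cF$ at $x$ is a composite $\fY(x)\to\fY(x+\partial f)$ of amplifications of the arrows of $f$, taken in an ordering that is admissible at $x$.
The executions of $0$ are the amplifications of the identity of $\fF$.
Executions have finitely generated cokernels, and an amplification of an execution of $f$ is again an execution of $f$.
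From the definition of the steps we obtain the following.

\begin{enumerate}[label=\textup{(E)},leftmargin=1.25cm]
\item\label{e:realize}
Let $h$ be even.
Suppose that each place in $x$ has height $h$ or an odd height below $h$, and that each place in $y$ has an even height above $h$.
Let $\varphi\colon\fY(x)\to\fY(y)$ be strict with finitely generated cokernel.
Then there is an element $w\in\cF$, convex from $x$ to $y$, such that all amplifications of $\varphi$ are executions of $w$.
It consists of one step of height $h$ and of delays leading to and from this step.
\end{enumerate}

Let $\sim$ be the congruence generated by all pairs $(f,f')$ that are convex from the same $x$ to the same $y$ and have a common execution at $x$.

\begin{lemma}\label{l:execute}
If $f\sim f'$, then any execution of $f$ at $x$ is related by $\equiv$ to any execution of $f'$ at $x$.
\end{lemma}

\begin{proof}
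First let $f=f'$.
For a fixed ordering, the choice of amplifications does not matter.
By Lemma~\ref{l:order}, it suffices to consider an interchange of arrows $\alpha$ and $\beta$ at a state $s(\alpha)+s(\beta)+x'$.
Identify the frame of this state with $\fY(s(\alpha))\oplus\fY(s(\beta))\oplus\fY(x')$.
With suitable amplifications, both orderings then give $\alpha\oplus\beta\oplus1$.

For the general case, it suffices to consider $f=f_0+g$ and $f'=f_0'+g$, where $(f_0,f_0')$ is a generating pair with common execution $\varphi\colon\fY(x_0)\to\fY(y_0)$.
Regard $\varphi$ as a further arrow with source $x_0$ and target $y_0$.
By convexity and Lemma~\ref{l:order}, this arrow and those of $g$ have an ordering that is admissible at $x$.
The resulting composite is an execution of both $f$ and $f'$.
\end{proof}

\begin{lemma}
The congruence $\sim$ is a net congruence.
\end{lemma}

\begin{proof}
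\ref{n:unit}
The generating pairs preserve $\partial$.
Suppose that $f\sim0$.
By Lemma~\ref{l:execute}, an execution of $f$ at $0$ is bijective.
Its factors are injective, so all of them are bijective.
A step with nonzero target is not surjective, since it is strict and $X\ne X^+$ for every type.
So all states are $0$, and every arrow of $f$ is a step given by an automorphism of $F$.
Such a step is congruent to $0$.
Hence $M$ is reduced.

Let $u$ be the class of a step $(0,0,\alpha)$, where $\alpha\colon F\to F$ has cokernel $R$.
Then $u\neq0$.
Given $f$, choose $g$ with $\partial(f+g)=0$.
An execution of $f+g$ at $0$ is a split monomorphism $F\to F$ with finitely generated cokernel.
After adding one more step to $g$, this cokernel is some $R^n$.
Two split monomorphisms $F\to F$ with isomorphic cokernels differ by an automorphism of the target.
Thus $[f+g]=nu$.

\ref{n:contract}
The sum $f$ in question is convex from $x$ to $y$, where $x$ is the sum of the sources of the entering edges and $y$ is the sum of the targets of the leaving edges.
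Execute $f$ at $x$ following the network.
Every summand of $\fY(x)$ other than $\fF$ passes through a step, so the execution is strict.
Now apply \ref{e:realize}.
\end{proof}

Let $(f_k)$ be a tower, and choose an execution $\alpha_k$ of $f_k$ at $x_{k-1}$ for each $k$.
Each $\alpha_k$ is strict.
Indeed, the places of $x_{k-1}$ have even height and do not occur in $x_k$, so the corresponding summands pass through steps.
We call $(\alpha_k)$ a \defit{chain of the tower}, and its value a \defit{value of the tower}.

\begin{prop}\label{p:towers}\mbox{}
\begin{enumerate}
\item\label{tw:exist} Every countably generated projective module is a value of some tower.
\item\label{tw:samevalue} Towers that have isomorphic values have the same sum.
\item\label{tw:samesum} If $P$ and $P'$ are values of towers with the same sum, then $P^d\cong P'^d$.
\item\label{tw:additive} The map $q\colon\V^{\aleph_0}(R)\to\widehat M$ that sends $[P]$ to the sum of a tower with value $P$ is an $\aleph_0$-homomorphism.
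\end{enumerate}
\end{prop}

\begin{proof}
\ref{tw:exist}
If $P$ is finitely generated, let $f_1$ be a step $F\to F$ with cokernel $P$, and let $f_k=0$ for $k\ge2$.
Otherwise, the dual basis lemma gives finitely generated submodules $X_1\subsetneq X_2\subsetneq\cdots$ with union $P$, and maps $P\to X_{i+1}$ that are the identity on $X_i$.
Take $h_k=2k$, and apply \ref{e:realize} to the inclusions between $\fF$ and the successive frames $\fF\oplus(X_{2k-1},X_{2k},P)$.
For later use, note that in both cases we may first insert any finite number of terms $f_k=0$, executed by the identity, and still have $h_k=2k$.

\ref{tw:samevalue}
Let $(f_k)$ and $(f_l')$ be the towers, and let $(\fY_k)$ and $(\fY_l')$ be the frames of chains with isomorphic values.
By Lemma~\ref{l:chains}\ref{c:proj}, we can identify the two limits with one module $U$, compatibly with $F$.
The modules $Y_k^+/F$ are finitely generated, so $Y_k^+\subseteq Y_l'$ for all large $l$.
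The maps $p_l'i_k$ and $p_ki_l'$ show that this inclusion is a strict morphism $\fY_k\to\fY_l'$.
Its cokernel is finitely generated.
The same holds with the roles exchanged.
We thus obtain inclusions
\[
  \fY_{k_1}\to\fY_{l_1}'\to\fY_{k_2}\to\fY_{l_2}'\to\cdots
  \qquad\text{with}\qquad h_{k_1}<h_{l_1}'<h_{k_2}<h_{l_2}'<\cdots.
\]
Let $w_1\coloneqq f_1+\dots+f_{k_1}$, and let $w_2,w_3,\dots$ be given by \ref{e:realize} for these inclusions.
Both $w_{2j}+w_{2j+1}$ and $f_{k_j+1}+\dots+f_{k_{j+1}}$ are convex from $x_{k_j}$ to $x_{k_{j+1}}$.
An amplification of the inclusion $\fY_{k_j}\to\fY_{k_{j+1}}$ is an execution of both, so they are congruent.
In the same way, $w_{2j-1}+w_{2j}$ is congruent to the $j$-th block of $(f_l')$.
Hence $([w_i])$ interlaces the two towers.

\ref{tw:samesum}
By Lemma~\ref{l:interlace}, the towers are interlaced by a sequence $([g_i])$.
The elements $y_i\coloneqq\partial(g_1+\dots+g_i)$ are alternately of the form $x_k$ and $x_l'$, so they are nonnegative.
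Choose an execution $\psi_i$ of $g_i$ at $y_{i-1}$, where $y_0=0$.
Then
\[
  (\psi_1,\ \psi_3\psi_2,\ \psi_5\psi_4,\ \dots)\qquad\text{and}\qquad(\psi_2\psi_1,\ \psi_4\psi_3,\ \dots)
\]
are chains of the towers $(g_1,g_2+g_3,\dots)$ and $(g_1+g_2,g_3+g_4,\dots)$, and they have the same value.
By Lemma~\ref{l:execute}, they are termwise related by $\equiv$ to the two given chains, once the terms of those chains have been composed in blocks.
Now apply Lemma~\ref{l:chains}\ref{c:invariant}.

\ref{tw:additive}
The map is well defined by \ref{tw:exist} and \ref{tw:samevalue}.
Let $P=\bigoplus_{j\ge1}P_j$.
Choose towers $(f_k^{(j)})_k$ with values $P_j$ and heights $h_k=2k$, such that $f_k^{(j)}=0$ is executed by the identity for $k<j$.
Then $f_k\coloneqq\sum_{j\le k}f_k^{(j)}$ defines a tower with sum $\sum_jq([P_j])$.
After identifying $F^{(\aleph_0)}$ with $F$, the direct sum of the chosen chains is a chain of this tower, and its value is $P$.
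\end{proof}

\subsection{The characterization}

\begin{teor}\label{t:ring-system}
For every ring $R$ there is a system $\cS$ with the following property.
For every infinite cardinal $\kappa$, there is a surjective $\kappa$-homomorphism
\[
  q\colon\V^\kappa(R)\to\Sol^\kappa(\cS)
\]
such that $q([P])=q([Q])$ implies $P^2\cong Q^2$.
If $R$ has property $(*)$, then $q$ is an isomorphism.
\end{teor}

\begin{proof}
Let $\cS$ be the system that Theorem~\ref{t:net} attaches to the net of $R$.
Every tower has a value, which is countably generated and projective by Lemma~\ref{l:chains}.
So the map $q$ of Proposition~\ref{p:towers} has image $\Sol^{\aleph_0}(\cS)$.
By part~\ref{tw:samesum} of that proposition, $r(q(x))\coloneqq dx$ defines an $\aleph_0$-homomorphism $r\colon\Sol^{\aleph_0}(\cS)\to\V^{\aleph_0}(R)$.

By Theorem~\ref{t:realize} and \ref{v:ext}, the $\kappa$-monoids $\Sol^\kappa(\cS)$ and $\V^\kappa(R)$ are the universal $\kappa$-extensions of $\Sol^{\aleph_0}(\cS)$ and $\V^{\aleph_0}(R)$.
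Hence $q$ and $r$ extend to them.
The extension of $q$ is surjective, and $rq$ is still multiplication by $d$.
\end{proof}

\begin{teor}\label{t:main}
Let $\kappa$ be an infinite cardinal and $H$ a $\kappa$-monoid.
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{m:system} $H\cong\Sol^\kappa(\cS)$ for some system $\cS$.
\item\label{m:all} For every field $k$, we have $H\cong\V^\kappa(R)$ for some $k$-algebra $R$.
\item\label{m:two} $H\cong\V^\kappa(R)$ for some ring $R$ of characteristic $2$.
\item\label{m:star} $H\cong\V^\kappa(R)$ for some ring $R$ with property $(*)$.
\end{enumerate}
If $2x=2y$ implies $x=y$ in $H$, then they are also equivalent to the following.
\begin{enumerate}[label=\textup{(\alph*)},start=5]
\item\label{m:any} $H\cong\V^\kappa(R)$ for some ring $R$.
\end{enumerate}
\end{teor}

\begin{proof}
The implication \ref{m:system}$\,\Rightarrow\,$\ref{m:all} is Theorem~\ref{t:realize}.
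The implications \ref{m:all}$\,\Rightarrow\,$\ref{m:two}$\,\Rightarrow\,$\ref{m:star}$\,\Rightarrow\,$\ref{m:any} are clear.
Theorem~\ref{t:ring-system} gives \ref{m:star}$\,\Rightarrow\,$\ref{m:system}, and it gives \ref{m:any}$\,\Rightarrow\,$\ref{m:system} under the additional hypothesis.
\end{proof}

A solution monoid lies in $\widehat M\cong\V^\kappa(B(M))$.
So, for some purposes, one may assume that every projective module is a direct sum of finitely generated ones.
By a \defit{direct-sum law} we mean an implication about a family of projective modules whose hypotheses, any number of them, and whose conclusion $A\cong B$ are isomorphisms between direct sums of members of the family.

\begin{cor}\label{c:transfer}
Let $k$ be a field.
A direct-sum law that holds over all hereditary $k$-algebras holds over every ring with property $(*)$.
It holds over every ring if its conclusion is weakened to $A^2\cong B^2$.
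\end{cor}

\begin{proof}
Choose $\kappa$ large enough for the modules and sums involved, and apply the homomorphism $q\colon\V^\kappa(R)\to\V^\kappa(B(M))$.
\end{proof}

\begin{remark}\label{r:sign}
The factor $2$ enters only through Lemma~\ref{l:frames}\ref{f:perm}.
A commutative monoid cannot distinguish two copies of a frame, while interchanging them has determinant $-1$.
We do not know whether \ref{m:any} implies \ref{m:system} in general.
A counterexample would show that, unlike $\V(R)$, the $\kappa$-monoid $\V^\kappa(R)$ can restrict the characteristic of $R$.
\end{remark}

\section{Realization of finitely generated \texorpdfstring{$\aleph_0$}{aleph0}-monoids}\label{s:fg}

Even a two-generated $\aleph_0$-monoid has to satisfy several conditions in order to be $\V^{\aleph_0}(R)$ for a hereditary ring \cite[Theorem 5.3]{NS24}.
We now show that no condition is needed if we allow general rings and leave room for the free modules.

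For an $\aleph_0$-monoid $H$, let $H^\sharp\coloneqq(\bN_0\times H)\cup\{\infty\}$.
Sums in $H^\sharp$ are formed componentwise, except that a sum is $\infty$ if one of its terms is $\infty$ or if its first components have an infinite sum.

\begin{teor}\label{t:fg}
Let $H$ be a finitely generated $\aleph_0$-monoid and $k$ a field.
There is a $k$-algebra $R$ with $\V^{\aleph_0}(R)\cong H^\sharp$, where $[R]$ corresponds to $(1,0)$.
In particular, all finitely generated projective $R$-modules are free, and $H$ is the $\aleph_0$-monoid of direct summands of $P^{(\aleph_0)}$ for a countably generated projective module $P$.
\end{teor}

\begin{proof}
By Theorems~\ref{t:net} and~\ref{t:realize}, it suffices to find a net congruence whose sums of towers form an $\aleph_0$-monoid isomorphic to $H^\sharp$, with $u$ corresponding to $(1,0)$.
The last assertions then follow, since $\aleph_0$-monoids are reduced and we can take for $P$ the sum of the generators of $\{0\}\times H$.

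\smallskip\noindent\emph{The net.}
The set $E\coloneqq\{\,\aleph_0a:a\in H\,\}$ is finite and closed under sums, and each $e\in E$ satisfies $e=2e=\aleph_0e$.
The types are the nonzero elements of $H$.
For $x\in\bN_0^{(O)}$, let $|x|\in H$ be the sum of the types in $x$.
For $e\in E$, write $x\to_ey$ if
\[
  |x|+e=|y|+e\qquad\text{and}\qquad\aleph_0|x|+e=\aleph_0|y|.
\]
For all $s$ and $t$ of heights $h$ and $h+1$, with $h$ even, we take the following steps of height $h$ from $s$ to $t$.
There is one of \emph{degree} $n$ and \emph{content} $0$ for each $n\ge1$.
There is one of degree $0$ and content $e$ for each $e$ with $s\to_et$.
Delays have degree and content $0$.
We extend the degree $\deg$ and the content $c$ additively to $\cF$.
The relations $\to_e$ can be added and composed, and their subscripts then add.
So Lemma~\ref{l:order} gives
\begin{equation}\label{eq:content}
  x\to_{c(f)}x+\partial f\qquad\text{whenever $\deg f=0$, $x\ge0$, and $x+\partial f\ge0$.}
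\end{equation}

Let $\sim$ be generated by two kinds of pairs $(f,f')$ with $\partial f=\partial f'$.
In the first kind, $\deg f=\deg f'>0$.
In the second, $f$ and $f'$ have degree $0$, are convex from $x$ to $y$, and satisfy $|x|+c(f)=|x|+c(f')$.

We claim that, in the situation of \eqref{eq:content}, the element $|x|+c(f)$ depends only on $x$ and $[f]$.
Let $f=f_0+g$, where $f_0$ is convex from $x_0$ to $y_0$ and belongs to a generating pair.
Regard $f_0$ as a single arrow.
In an admissible ordering, the state before it has the form $x_0+x'$.
By \eqref{eq:content}, we have
\[
  |x|+c(f)=|x_0|+c(f_0)+|x'|+c(g).
\]
The right side is unchanged when $f_0$ is replaced by its partner, which proves the claim.

If $f\sim0$, then $\deg f=0$, and the claim gives $c(f)=0$.
By \eqref{eq:content}, all states of an ordering admissible at $0$ are then $0$.
So each arrow of $f$ is congruent to $0$, and $M$ is reduced.
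The class $u$ of a step of degree $1$ from $0$ to $0$ is an order-unit, because $\partial$ is surjective and pairs of the first kind are congruent.
In \ref{n:contract}, take a step of the same degree as the given sum, and of the same content if that degree is $0$.
This step exists by \eqref{eq:content}.
So $\sim$ is a net congruence.

\smallskip\noindent\emph{Values.}
Let $(f_k)$ be a tower and $n\coloneqq\sum_k\deg f_k$.
If $n$ is infinite, define its value to be $\infty$.
Otherwise, since $E$ is finite, the element $e\coloneqq\sum_{j>k}c(f_j)$ is the same for all large $k$, and it equals a finite partial sum.
By \eqref{eq:content}, the element $a\coloneqq|x_k|+e$ is also the same for all large $k$, and $\aleph_0|x_k|=\aleph_0a$ for all large $k$.
Define the value to be $(n,a)$.

Towers with the same sum have the same value.
Indeed, they have the same total degree; suppose it is finite.
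Let $([g_i])$ interlace them, and put $y_i\coloneqq\partial(g_1+\dots+g_i)$.
By the claim, the second components of the two values are $|y_i|+\sum_{j>i}c(g_j)$ for large odd $i$ and for large even $i$, respectively.
By \eqref{eq:content}, this element is eventually constant.

Conversely, towers with the same value have the same sum.
If the value is $\infty$, group the terms so that each has degree at least $2$.
Then $f_k\sim g_k+g_k'$, where $\partial g_k=-x_{k-1}$, $\partial g_k'=x_k$, and both have positive degree.
The elements $g_1$ and $g_k'+g_{k+1}$ represent positive multiples of $u$, so the sum is $\aleph_0u$.

Now let two towers have the value $(n,a)$, with eventual contents $e$ and $e'$.
Group their terms so that the first term of each has degree $n$, all later terms have content $e$ or $e'$, respectively, and $h_1<h_1'<h_2<h_2'<\cdots$.
We may assume that, for all $k\ge1$,
\[
  |x_k|+e=|x_k'|+e'=a\qquad\text{and}\qquad\aleph_0|x_k|=\aleph_0|x_k'|=\aleph_0a.
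\]
Then $x_k\to_{e+e'}x_k'\to_{e+e'}x_{k+1}$.
Let $w_1\coloneqq f_1$.
Let $w_{2k}$ and $w_{2k+1}$ be convex from $x_k$ to $x_k'$ and from $x_k'$ to $x_{k+1}$, each consisting of delays and one step of degree $0$ and content $e+e'$.
Pairs of the second kind give $w_{2k}+w_{2k+1}\sim f_{k+1}$ and $w_{2k+1}+w_{2k+2}\sim f_{k+1}'$.
Also $w_1+w_2\sim f_1'$.
This is clear if $n>0$, and for $n=0$ both sides have content $\aleph_0a$ by \eqref{eq:content}.
So the towers are interlaced.

\smallskip\noindent\emph{Sums.}
Let $(n_j,b_j)_{j\ge1}$ be a sequence in $\bN_0\times H$.
We obtain a tower with value $(n_j,b_j)$ and heights $h_k=2k$ as follows.
Its terms before the $j$-th are $0$.
The $j$-th term consists of $n_j$ steps representing $u$ and, if $b_j\neq0$, a step of degree $0$ and content $\aleph_0b_j$ that creates a place of type $b_j$, followed by a delay.
The later terms have degree and content $0$, and they move this place upward.
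In particular, every element of $H^\sharp$ is a value.

The termwise sum of these towers is a tower.
If $\sum_jn_j$ is infinite, its value is $\infty$.
Otherwise its value has first component $\sum_jn_j$, and second component
\[
  b_1+\dots+b_k+\sum_{j>k}\aleph_0b_j\qquad\text{for large $k$.}
\]
Express each $b_j$ in the finitely many generators of $H$.
For large $k$, every generator that occurs in some $b_j$ with $j>k$ occurs in infinitely many of them.
So the displayed element is $\sum_jb_j$.
Finally, $\aleph_0u$ absorbs every element of $\widehat M$, because $u$ is an order-unit.
Thus the value is an isomorphism from the $\aleph_0$-monoid of sums of towers onto $H^\sharp$.
\end{proof}

\begin{example}
Let $H=\{0,a,2a\}$ with $2a=\aleph_0a$.
Over every field, Theorem~\ref{t:fg} gives an algebra $R$ and a projective module $P$ such that
\[
  P^2\cong P^{(\aleph_0)}\not\cong P.
\]
Every countably generated projective $R$-module is isomorphic to exactly one of the modules $R^n$, $R^n\oplus P$, $R^n\oplus P^2$ with $n\ge0$, or to $R^{(\aleph_0)}$.
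\end{example}

\begin{thebibliography}{ABCPV26}

\bibitem[AABPV25]{AABPV25}
R.~Antoine, P.~Ara, J.~Bosa, F.~Perera, and E.~Vilalta.
The Cuntz semigroup of a ring.
\emph{Selecta Math. (N.S.)}, 31(1):Paper No.~6, 2025.

\bibitem[ABCPV26]{ABCPV26}
P.~Ara, J.~Bosa, L.~Cantier, E.~Pardo, and E.~Vilalta.
Super adaptable graphs and the realization problem.
Preprint, arXiv:2609.21420, 2026.

\bibitem[APQ26]{APQ26}
P.~Ara, F.~Perera, and G.~Quingles.
The Cuntz semigroup of rings with stable rank one.
Preprint, arXiv:2609.15670, 2026.

\bibitem[BD78]{BD78}
G.~M. Bergman and W.~Dicks.
Universal derivations and universal ring constructions.
\emph{Pacific J. Math.}, 79(2):293--337, 1978.

\bibitem[Ber74a]{Ber74a}
G.~M. Bergman.
Modules over coproducts of rings.
\emph{Trans. Amer. Math. Soc.}, 200:1--32, 1974.

\bibitem[Ber74b]{Ber74b}
G.~M. Bergman.
Coproducts and some universal ring constructions.
\emph{Trans. Amer. Math. Soc.}, 200:33--88, 1974.

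\bibitem[Ber23]{Ber23}
G.~M. Bergman.
An elementary result on infinite and finite direct sums of modules.
\emph{J. Algebra}, 631:731--737, 2023.

\bibitem[FH00]{FH00}
A.~Facchini and D.~Herbera.
$K_0$ of a semilocal ring.
\emph{J. Algebra}, 225(1):47--69, 2000.

\bibitem[HP10]{HP10}
D.~Herbera and P.~P\v{r}\'{\i}hoda.
Big projective modules over noetherian semilocal rings.
\emph{J. Reine Angew. Math.}, 648:111--148, 2010.

\bibitem[HP14]{HP14}
D.~Herbera and P.~P\v{r}\'{\i}hoda.
Infinitely generated projective modules over pullbacks of rings.
\emph{Trans. Amer. Math. Soc.}, 366(3):1433--1454, 2014.

\bibitem[Kap58]{Kap58}
I.~Kaplansky.
Projective modules.
\emph{Ann. of Math. (2)}, 68:372--377, 1958.

\bibitem[Mil71]{Mil71}
J.~Milnor.
\emph{Introduction to algebraic $K$-theory}.
Ann. of Math. Stud. 72, Princeton University Press, 1971.

\bibitem[MM90]{MM90}
J.~Meseguer and U.~Montanari.
Petri nets are monoids.
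\emph{Inform. and Comput.}, 88(2):105--155, 1990.

\bibitem[Naz24]{Naz24}
Z.~Nazemian.
Realization of monoids with countable sum.
arXiv:2404.15769, 2024.

\bibitem[Nic77]{Nic77}
W.~K. Nicholson.
Lifting idempotents and exchange rings.
\emph{Trans. Amer. Math. Soc.}, 229:269--278, 1977.

\bibitem[NS24]{NS24}
Z.~Nazemian and D.~Smertnig.
A monoid-theoretical approach to infinite direct-sum decompositions of modules.
arXiv:2401.08203, 2024.

\bibitem[P\v{r}\'{\i}07]{Pri07}
P.~P\v{r}\'{\i}hoda.
Projective modules are determined by their radical factors.
\emph{J. Pure Appl. Algebra}, 210(3):827--835, 2007.

\bibitem[Sch85]{Sch85}
A.~H. Schofield.
\emph{Representations of rings over skew fields}.
London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

\bibitem[Sch07]{Sch07}
A.~H. Schofield.
Universal localisations of hereditary rings.
Preprint, arXiv:0708.0257, 2007.

\end{thebibliography}
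\end{document}
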